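\documentclass[a4paper]{article}
\usepackage{cite}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\ka}{\kappa}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title{\Large A short proof of maximal superintegrability on the
$n$-dimensional Darboux space of type III}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of Ballesteros,
Enciso, Herranz and Ragnisco that the Smorodinsky--Winternitz system on
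the $n$-dimensional Darboux space of type III has $2n-1$ functionally
independent quadratic first integrals. The Poisson brackets involved
are $3\times3$ determinants. Conservation and involution hold because
these determinants have a repeated or a zero row, and functional
independence holds because one matrix of brackets is triangular.
\end{abstract}

\section{Introduction}

A Liouville integrable Hamiltonian with $n$ degrees of freedom is called
\emph{maximally superintegrable} (MS) when it has $2n-1$ functionally
independent first integrals, itself included. By functional independence
we mean linear independence of the differentials on an open dense subset
of phase space.

Ballesteros, Enciso, Herranz and Ragnisco~\cite[Theorem~2]{BEHR08} found
that
\begin{equation}\label{cH}
\cH(\bp,\bq)=\frac{\bp^2+\omega^2\bq^2+\sum_j b_jq_j^{-2}}{\ka+\bq^2}\,,
\qquad \bp,\bq\in\RR^n\,,
\end{equation}
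is MS for $\ka>0$ and $\omega^2,b_j\ge0$, with integrals quadratic in the
momenta. The metric $(\ka+\bq^2)\,\dd\bq^2$ has nonconstant curvature,
and the case $n=2$ belongs to the classification in Ref.~\cite{KKMW03}.
Their proof takes $2n-2$ independent integrals from a theorem on
$\mathfrak{sl}(2)$ coalgebra symmetry~\cite{BR98,BH07} and extracts one
more from the equations of motion. The independence of this last integral
is left to a computation, described there as tedious, which is not
printed.

The simplest later route that we know is the St\"ackel transform, or
coupling constant metamorphosis~\cite{HGDR84,BKM86,SB08}, which was
applied to the case $b_j=0$ in Refs.~\cite{BEHRR11a,BEHRR11b}. It explains
the extra integral, but it takes as input the integrals of a Euclidean
system and their independence. The independence of the coalgebra
integrals is in turn stated without details in Ref.~\cite{BH07}. In
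Ref.~\cite{BHMR04} it is argued from the two-particle terms that each
integral contains, and this needs a supplement for $n\ge4$, where those
terms are themselves functionally dependent.

Here we obtain the whole theorem, with the same integrals and for all
real values of the $b_j$, from a single formula for the Poisson bracket.
We use neither the coalgebra theorem nor an auxiliary Euclidean system,
and we do not compute the Jacobian matrix of the integrals. The point is
that the $2n-2$ integrals other than the Hamiltonian can be arranged in
two lists whose mutual brackets form a triangular matrix. The commutation
relations therefore prove independence as well, once two $3\times3$
determinants are seen not to vanish identically.

We are not aware of an earlier use of this triangular matrix, but the
ingredients are known. The bracket formula is the Lie--Poisson structure
of Refs.~\cite{BR98,BH07} written as a triple product, as one does for
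$\mathfrak{so}(3)$ in the theory of bending flows of
polygons~\cite{KM96}. Our expressions for the differentials of the
Hamiltonian and of the extra integrals are the pointwise form of the
St\"ackel transform. Casimirs labeled by arbitrary sets of indices, and
the brackets of left with right Casimirs, occur in the study of the Racah
algebra~\cite{DGVV16,LMZ21}. That nondegenerate brackets force
independence is standard linear algebra.

Sec.~\ref{S:brackets} introduces the integrals and computes their
brackets. The theorem is stated and proved in Sec.~\ref{S:MS}.

\section{The first integrals and their Poisson brackets}
\label{S:brackets}

Let $n\ge2$, $\ka>0$ and $c,b_1,\dots,b_n\in\RR$. As in
Ref.~\cite{BEHR08}, we work with
\begin{equation}\label{H}
H=\frac{\bp^2-c+\sum_jb_jq_j^{-2}}{2(\ka+\bq^2)}\,,\qquad
I_i=p_i^2-2Hq_i^2+b_iq_i^{-2}\quad(1\le i\le n)\,.
\end{equation}
The choice $c=\ka\omega^2$ gives $\cH=2H+\omega^2$, so nothing is lost. We
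compute where all $q_j\ne0$; if some $b_j$ is zero, the commutation
relations extend to $q_j=0$ by continuity.

Write vectors of $\RR^3$ as rows $\bu=(u_-,u_0,u_+)$ and put
\[
\lan\bu,\bv\ran=u_+v_--2u_0v_0+u_-v_+\,.
\]
For $A\subseteq N:=\{1,\dots,n\}$ define
\[
\bJ_j=\big(q_j^2,\;q_jp_j,\;p_j^2+b_jq_j^{-2}\big)\,,\qquad
\bJ_A=\sum_{j\in A}\bJ_j\,,\qquad
C_A=\tfrac12\lan\bJ_A,\bJ_A\ran\,.
\]
Explicitly,
\[
C_A=\sum_{\substack{j,k\in A\\ j<k}}\bigg[(q_jp_k-q_kp_j)^2
+\frac{b_jq_k^2}{q_j^2}+\frac{b_kq_j^2}{q_k^2}\bigg]+\sum_{j\in A}b_j\,,
\]
so the left and right partial Casimirs of Ref.~\cite{BEHR08} are
\[
C^{(m)}=C_{\{1,\dots,m\}}\,,\qquad C_{(m)}=C_{\{n-m+1,\dots,n\}}\,,
\qquad C^{(n)}=C_{(n)}=C_N\,.
\]
The functions $H$, $I_i$ and $C_A$ are at most quadratic in the momenta.

Denote by $\Pi$ the canonical Poisson tensor, so that
$\{f,g\}=\Pi(\dd f,\dd g)$ and $\{q_j,p_k\}=\delta_{jk}$. It is a
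pointwise bilinear pairing of $1$-forms.

\begin{proposition}\label{P:det}
For all $A,B\subseteq N$ and all $\RR^3$-valued functions $\bu,\bv$,
\begin{equation}\label{det}
\Pi\big(\lan\bu,\dd\bJ_A\ran,\lan\bv,\dd\bJ_B\ran\big)
=4\det(\bu,\bv,\bJ_{A\cap B})\,.
\end{equation}
\end{proposition}

\begin{proof}
Variables with different indices commute, so both sides are sums over
$j\in A\cap B$ and we may take $A=B=\{j\}$. The components of
$\bJ_j=(J_-,J_0,J_+)$ satisfy
\[
\{J_-,J_0\}=2J_-\,,\qquad\{J_-,J_+\}=4J_0\,,\qquad\{J_0,J_+\}=2J_+\,.
\]
Hence the left-hand side of Eq.~\eqref{det} is
\[
4\big[(u_0v_+-u_+v_0)J_-+(u_+v_--u_-v_+)J_0+(u_-v_0-u_0v_-)J_+\big]\,,
\]
which is the right-hand side expanded along its last row.
\end{proof}

\begin{proposition}\label{P:brackets}
Let $\bw=(1,0,-2H)$. For all $i,j\in N$ and $A,B\subseteq N$,
\begin{gather}
\{H,I_i\}=\{I_i,I_j\}=\{H,C_A\}=0\,,\label{zero}\\
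\{C_A,C_B\}=4\det(\bJ_A,\bJ_B,\bJ_{A\cap B})\,,\qquad
\{C_N,I_i\}=4\det(\bJ_N,\bw,\bJ_i)\,.\label{nonzero}
\end{gather}
In particular, $\{C_A,C_B\}=0$ when $A$ and $B$ are nested or disjoint.
\end{proposition}

\begin{proof}
Differentiating the definitions of $C_A$, $H$ (with its denominator
cleared) and $I_i$ gives
\begin{equation}\label{diff}
\begin{gathered}
\dd C_A=\lan\bJ_A,\dd\bJ_A\ran\,,\qquad
2(\ka+\bq^2)\,\dd H=\lan\bw,\dd\bJ_N\ran\,,\\
\dd I_i+2q_i^2\,\dd H=\lan\bw,\dd\bJ_i\ran\,.
\end{gathered}
\end{equation}
Thus $\dd H$ and all the $\dd I_i$ are combinations of the forms
$\lan\bw,\dd\bJ_j\ran$. By Eq.~\eqref{det} any two of these pair to zero,
since the row $\bw$ is repeated, so $\{H,I_i\}=\{I_i,I_j\}=0$. Likewise
$\{H,C_A\}$ is a multiple of $\det(\bw,\bJ_A,\bJ_A)=0$.
Eq.~\eqref{nonzero} is now read off from Eqs.~\eqref{det}
and~\eqref{diff}, using $\{C_N,H\}=0$. Its first determinant has a
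repeated row for nested sets and a zero row for disjoint ones.
\end{proof}

\section{Functional independence and maximal superintegrability}
\label{S:MS}

\begin{theorem}[Ballesteros--Enciso--Herranz--Ragnisco]\label{T:main}
For every $i\in N$, the $2n-1$ functions
\begin{equation}\label{list}
H,\quad C^{(2)},\dots,C^{(n)},\quad C_{(2)},\dots,C_{(n-1)},\quad I_i
\end{equation}
are functionally independent quadratic first integrals of $H$. Each of the
sets
\[
\{H,C^{(2)},\dots,C^{(n)}\}\,,\qquad\{H,C_{(2)},\dots,C_{(n)}\}\,,\qquad
\{I_1,\dots,I_n\}
\]
consists of $n$ functionally independent first integrals in involution.
In particular, $H$ and $\cH$ are MS.
\end{theorem}

\begin{proof}
Conservation and involution are contained in
Proposition~\ref{P:brackets}. To prove independence, arrange the
functions~\eqref{list} other than $H$ in two lists of length $n-1$:
\begin{alignat*}{3}
F_1&=C_N\,,\qquad& F_m&=C_{\{1,\dots,m\}}\qquad&&(1<m<n)\,,\\
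G_1&=I_i\,,\qquad& G_m&=C_{\{m,\dots,n\}}\qquad&&(1<m<n)\,.
\end{alignat*}
The $F_l$ commute with one another, their index sets being nested. For
$l<m$, the index set of $F_l$ contains that of $G_m$ (if $l=1$) or is
disjoint from it (if $l>1$). Hence the matrix
\[
M_{lm}=\{F_l,G_m\}
\]
is lower triangular.

No diagonal entry of $M$ vanishes identically. To see this, evaluate
Eq.~\eqref{nonzero} at $\bq=(1,\dots,1)$, and let $\be_1,\dots,\be_n$ be
the standard basis of $\RR^n$. For $\bp=t\be_k$ with $k\ne i$ we get, as
$t\to\infty$,
\[
M_{11}=4\begin{vmatrix}n&t&t^2+O(1)\\1&0&-2H\\1&0&b_i\end{vmatrix}
=-4t\,(b_i+2H)=-\frac{4t^3}{\ka+n}+O(t)\,.
\]
For $\bp=t(\be_1-\be_n)$ and $1<m<n$ we get
\[
M_{mm}=4\begin{vmatrix}m&t&t^2+O(1)\\n-m+1&-t&t^2+O(1)\\1&0&b_m\end{vmatrix}
=8t^3+O(t)\,.
\]
So $\det M$ is a product of nonzero rational functions, and the set where
$\det M\ne0$ and $\bp\neq\mathbf 0$ is open and dense.

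At a point of this set, suppose that
\[
a\,\dd H+\sum_l\lambda_l\,\dd F_l+\sum_m\mu_m\,\dd G_m=0\,.
\]
Pairing with the $\dd F_l$ by means of $\Pi$ gives $M\mu=0$, so $\mu=0$.
Pairing with the $\dd G_m$ then gives $M^{\mathsf T}\lambda=0$, so
$\lambda=0$. Finally $a=0$, because
$\partial H/\partial\bp=\bp/(\ka+\bq^2)\ne\mathbf 0$. This proves the
independence of the functions~\eqref{list}, and with it that of the first
two involutive sets.

For the third set, note that $\sum_jI_j=c+2\ka H$. The span of the
$\dd I_j$ therefore contains $\dd H$, and by Eq.~\eqref{diff} it contains
the $n$ forms
\[
\lan\bw,\dd\bJ_j\ran=2p_j\,\dd p_j-\big(4Hq_j+2b_jq_j^{-3}\big)\,\dd q_j\,.
\]
These are independent wherever $p_1\cdots p_n\ne0$.
\end{proof}

\begin{remark}
The same argument recovers the coalgebra theorem of Ref.~\cite{BH07} on
which the original proof relies. If $H_0=h(\bJ_N)$ with $h$ smooth, then
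$\dd H_0=\lan\bu,\dd\bJ_N\ran$ for some $\bu$, so $H_0$ commutes with
every $C_A$ by Eq.~\eqref{det}. Pairing as above, with the first row and
column of $M$ deleted, shows that $H_0$ and the $2n-3$ partial Casimirs
have independent differentials wherever $\prod_{1<m<n}M_{mm}\neq0$ and
$\dd H_0\wedge\dd C_N\ne0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BEHR08}
\'A. Ballesteros, A. Enciso, F.J. Herranz and O. Ragnisco, A maximally
superintegrable system on an $n$-dimensional space of nonconstant
curvature, Physica D 237 (2008) 505--509.

\bibitem{KKMW03}
E.G. Kalnins, J.M. Kress, W. Miller Jr. and P. Winternitz,
Superintegrable systems in Darboux spaces, J. Math. Phys. 44 (2003)
5811--5848, arXiv:math-ph/0307039.

\bibitem{BR98}
\'A. Ballesteros and O. Ragnisco, A systematic construction of completely
integrable Hamiltonians from coalgebras, J. Phys. A 31 (1998) 3791--3813.

\bibitem{BH07}
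\'A. Ballesteros and F.J. Herranz, Universal integrals for
superintegrable systems on $N$-dimensional spaces of constant curvature,
J. Phys. A 40 (2007) F51--F59, arXiv:math-ph/0610040.

\bibitem{HGDR84}
J. Hietarinta, B. Grammaticos, B. Dorizzi and A. Ramani,
Coupling-constant metamorphosis and duality between integrable
Hamiltonian systems, Phys. Rev. Lett. 53 (1984) 1707--1710.

\bibitem{BKM86}
C.P. Boyer, E.G. Kalnins and W. Miller Jr., St\"ackel-equivalent
integrable Hamiltonian systems, SIAM J. Math. Anal. 17 (1986) 778--797.

\bibitem{SB08}
A. Sergyeyev and M. B{\l}aszak, Generalized St\"ackel transform and
reciprocal transformations for finite-dimensional integrable systems,
J. Phys. A 41 (2008) 105205, arXiv:0706.1473.

\bibitem{BEHRR11a}
\'A. Ballesteros, A. Enciso, F.J. Herranz, O. Ragnisco and D. Riglioni,
On two superintegrable nonlinear oscillators in $N$ dimensions, Int. J.
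Theor. Phys. 50 (2011) 2268--2277, arXiv:1010.3358.

\bibitem{BEHRR11b}
\'A. Ballesteros, A. Enciso, F.J. Herranz, O. Ragnisco and D. Riglioni,
Superintegrable oscillator and Kepler systems on spaces of nonconstant
curvature via the St\"ackel transform, SIGMA 7 (2011) 048,
arXiv:1103.4554.

\bibitem{BHMR04}
\'A. Ballesteros, F.J. Herranz, F. Musso and O. Ragnisco, Superintegrable
deformations of the Smorodinsky--Winternitz Hamiltonian, in:
Superintegrability in Classical and Quantum Systems, CRM Proc. Lecture
Notes 37, AMS, 2004, arXiv:math-ph/0412067.

\bibitem{KM96}
M. Kapovich and J.J. Millson, The symplectic geometry of polygons in
Euclidean space, J. Differential Geom. 44 (1996) 479--513.

\bibitem{DGVV16}
H. De Bie, V.X. Genest, W. van de Vijver and L. Vinet, A higher rank
Racah algebra and the $\mathbb Z_2^n$ Laplace--Dunkl operator,
arXiv:1610.02638.

\bibitem{LMZ21}
D. Latini, I. Marquette and Y.-Z. Zhang, Racah algebra $R(n)$ from
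coalgebraic structures and chains of $R(3)$ substructures,
arXiv:2105.02562.

\end{thebibliography}

\end{document}
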